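\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newcommand{\rr}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\JJ}{\mathcal J}
\newcommand{\WW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\va}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Brezis--Van Schaftingen--Yung Formulae on Nested Fractals:
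Exact Limits and the Critical Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a nested fractal of dimension $\alpha$ satisfying a mild regularity condition, and let $\E$ be its self-similar $p$-energy, where $p\in(1,\infty)$. We determine exactly which weak-type functionals of Brezis, Seeger, Van Schaftingen, and Yung characterize the Sobolev space of $K$. As on $\rr^n$, a single exponent $\gamma_*$ is excluded. It is no longer $0$: it equals $D-\alpha<0$, where $D$ is the dimension of the $p$-energy measures. We then show that the exact limiting formula survives, although $K$ has no gradient with respect to its Hausdorff measure and only a discrete family of dilations. On every Sierpi\'nski gasket, for every $p\in(1,\infty)$, $\gamma\ne\gamma_*$, and $f$ of finite energy, the functionals converge to $\Lambda|\gamma-\gamma_*|^{-1}\E(f)$, with $\Lambda$ a positive constant, and their densities converge to the same multiple of the energy measure of $f$. No subsequence or averaging is needed. On general nested fractals the limit exists under a non-arithmeticity condition, which the Vicsek set shows cannot be omitted. The mixed-exponent functionals of Dai, Lin, Yang, Yuan, and Zhang are also covered. The proofs rest on an entropy estimate on the tree of cells and on a renewal argument for the nonlinear dynamics of $p$-harmonic functions.
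\end{abstract}

\section{Introduction}

Recall that the Gagliardo semi-norm of order $s$ of a non-constant function on $\rr^n$ is infinite at $s=1$. Brezis, Van Schaftingen, and Yung \cite{BVY} found that the Sobolev semi-norm can nevertheless be read from the level sets of the difference quotient. In the form given by Brezis et al.\ \cite{BSVY}, this discovery concerns the quantities
\begin{equation}\label{euclid}
\ld^p\iint_{\{|f(x)-f(y)|>\ld|x-y|^{1+\gamma/p}\}}|x-y|^{\gamma-n}\,dx\,dy
\end{equation}
and, for $p\in(1,\infty)$, it has two parts.
\begin{itemize}
\item[(a)] The supremum of \eqref{euclid} over $\ld$ is comparable to $\|\nabla f\|_{L^p}^p$ if and only if $\gamma\ne0$.
\item[(b)] The quantity \eqref{euclid} tends to $C_{(p,n)}|\gamma|^{-1}\|\nabla f\|_{L^p}^p$, as $\ld\to\infty$ if $\gamma>0$ and as $\ld\to0$ if $\gamma<0$.
\end{itemize}
The case $\gamma=n$ is that of \cite{BVY}, and the case $\gamma=-p$ is due to Nguyen \cite{Ng} and Bourgain and Nguyen \cite{BN}.

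Much subsequent work asks how little structure these statements need. Dai, Lin, Yang, Yuan, and Zhang \cite{DLYYZ} showed, for $\gamma=n$, that neither part requires the norm to be invariant under translations or rotations. They also allowed the $y$-variable to carry its own exponent $q$. Part (a) was extended to doubling spaces with a Poincar\'e inequality in \cite{DLYYZ2} and, for all $\gamma\neq0$ and all Sobolev functions, by Hyt\"onen et al.\ \cite{HYYZ}. In all these settings there is still a gradient. On fractals the energy measures are typically singular \cite{Ku,Ya}, and the closest earlier result is that of Baudoin, Pinamonti, and Yang \cite{BPY}. For a wide class of $p$-energies, and for the single exponent corresponding to $\gamma=n$, they proved that the supremum and the upper limit are comparable to the energy.

This leaves two questions. Which exponents are admissible when there is no gradient? Is there still an exact formula? One might expect the second answer to be negative. To our knowledge, all proofs of (b) use a first-order expansion and a continuous group of dilations, whereas asymptotic quantities on self-similar fractals usually oscillate log-periodically \cite{FS,AB}. In this article we answer both questions on Sierpi\'nski gaskets and other nested fractals.

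To state the results, let $K\subset\rr^d$ be an admissible nested fractal (Definition \ref{def-K} below), $\alpha$ its dimension, and $\mu$ its normalized Hausdorff measure. For $p\in(1,\infty)$, let $\E$ be its self-similar $p$-energy, $\F$ the domain of $\E$, $\Gamma_f$ the energy measure of $f\in\F$, and $\beta$ the $p$-walk dimension; see Section \ref{s2}. We put $\E(f):=\infty$ if $f$ does not agree almost everywhere with an element of $\F$. For $q\in(0,\infty)$, $\gamma\in\rr$, and $\ld\in(0,\infty)$, let
\[
A_\ld(f):=\left\{(x,y)\in K\times K:\ |f(x)-f(y)|>\ld|x-y|^{\frac\beta p+\frac\gamma q}\right\}
\]
and
\[
\Phi_\ld f(x):=\ld\left[\int_K\one_{A_\ld(f)}(x,y)\,|x-y|^{\gamma-\alpha}\,d\mu(y)\right]^{\frac1q}.
\]
On $\rr^n$ one has $\alpha=n$ and $\beta=p$. Then $\|\Phi_\ld f\|_{L^p}^p$ is \eqref{euclid} when $q=p$, and $\Phi_\ld f$ is the function studied in \cite{DLYYZ} when $\gamma=n$. \emph{Throughout, we assume that $q=p$ if $\gamma=0$.}

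We prove in Proposition \ref{dim} that all nonzero energy measures have the same dimension $D\in[0,\alpha)$, which depends on $p$. The \emph{critical exponent} is
\[
\gamma_*:=\frac qp(D-\alpha)<0.
\]

\begin{theorem}\label{thmA}
Let $K$ be an admissible nested fractal, $p\in(1,\infty)$, and $q\in(0,\infty)$.
\begin{itemize}
\item[\rm(i)] If $\gamma\ne\gamma_*$, then, for any measurable $f:K\to\rr$,
\[
\sup_{\ld\in(0,\infty)}\|\Phi_\ld f\|_{L^p(\mu)}^p\sim\E(f),
\]
with constants independent of $f$.
\item[\rm(ii)] If $\gamma=\gamma_*$, then this supremum is infinite unless $f$ is constant almost everywhere.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thmB}
Let $p\in(1,\infty)$, $q\in(0,\infty)$, and $\gamma\ne\gamma_*$. Let $K$ be a Sierpi\'nski gasket of any dimension $d\ge2$ and any level $\ell\ge2$ or, more generally, an admissible nested fractal for which $\gamma$ is non-arithmetic in the sense of Definition \ref{def-NA}. Then there exists $c\in(0,\infty)$ such that, for any $f\in\F$ and $\psi\in C(K)$,
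\begin{equation}\label{limit}
\lim\int_K(\Phi_\ld f)^p\,\psi\,d\mu=c\int_K\psi\,d\Gamma_f,
\end{equation}
where $\ld\to\infty$ if $\gamma>\gamma_*$ and $\ld\to0$ if $\gamma<\gamma_*$. In particular, $\|\Phi_\ld f\|_{L^p(\mu)}^p\to c\,\E(f)$. If $q=p$, then
\begin{equation}\label{const}
c=\frac{\Lambda}{|\gamma-\gamma_*|},
\end{equation}
where $\Lambda\in(0,\infty)$ does not depend on $\gamma$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] Both (a) and (b) thus hold on every gasket, with $\gamma$ replaced by $\gamma-\gamma_*$. On $\rr^n$ the measure $|\nabla f|^p\,dx$ has dimension $n$, which accounts for the excluded value $0$. On $K$ the value $\gamma=0$ is admissible.
\item[(ii)] Formula \eqref{limit} recovers, up to normalization, the $p$-energy and the $p$-energy measures of a gasket from its distance and its measure by an ordinary limit. To our knowledge this is new even for the standard Dirichlet form on the planar gasket.
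\item[(iii)] The non-arithmeticity condition cannot be dropped; see Subsection \ref{vicsek}. Our proofs use finite ramification and strict convexity, so we make no claim about Sierpi\'nski carpets or about $p=1$.
\end{itemize}
\end{remark}

Let us comment on the proofs. Choose a decreasing sequence of cells at random, according to the energy of a $p$-harmonic function. The logarithm of the size of the difference quotient on these cells behaves like a random walk, with drift proportional to $\gamma-\gamma_*$. The weak-type quasi-norm measures the largest expected time that this walk spends in a unit interval, and so it is finite exactly when the drift is nonzero. For $\gamma>0$ a stopping argument as in \cite{CDDD,DLYYZ} gives this bound. To reach $\gamma_*$ we use an entropy estimate instead.

The limit \eqref{limit} is a renewal theorem for the same walk. The scale at which the threshold $\ld$ is crossed varies from point to point, and this erases the periodicity of $K$. For $p=2$ the walk comes from a product of random matrices, as observed by Kusuoka \cite{Ku}, and Kajino (see \cite{Ka}) applied Kesten's renewal theorem \cite{Ke} to such a product to obtain eigenvalue asymptotics. For $p\ne2$ the dynamics is nonlinear and not explicit. We adapt the Choquet--Deny approach to renewal theory \cite[Chapter XI]{Fe}, and reduce non-arithmeticity to a property of the electrical currents through the junction points.

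The article is arranged as follows. Section \ref{s2} treats $p$-harmonic functions. Section \ref{s3} contains a Liouville theorem and the construction of $D$. Theorem \ref{thmA} is proved in Section \ref{s4} and the non-arithmetic case of Theorem \ref{thmB} in Section \ref{s5}. In Section \ref{s6} we show that every exponent is non-arithmetic on a gasket, and we discuss other examples.

We end with some notation. We write $A\ls B$ if $A\le CB$, where $C$ may depend on $K$, $\E$, $p$, $q$, and $\gamma$, and $A\sim B$ if $A\ls B\ls A$. Further dependence is shown by subscripts.

\section{Harmonic Functions on Nested Fractals}\label{s2}

In this section, we fix the setting and describe $p$-harmonic functions near a vertex.

Let $L>1$, let $F_i(x):=L^{-1}x+b_i$, $i\in\{1,\ldots,N\}$, be distinct homotheties of $\rr^d$, and let $K=\bigcup_iF_i(K)$ be their attractor. For a word $w=w_1\cdots w_n$, put $|w|:=n$ and $F_w:=F_{w_1}\circ\cdots\circ F_{w_n}$, and call $K_w:=F_w(K)$ an \emph{$n$-cell}. Two $n$-cells are \emph{neighbors} if they intersect or coincide. Let $V_0$ be the set of essential fixed points \cite{Li} and $V_n:=\bigcup_{|w|=n}F_w(V_0)$. The points of $F_w(V_0)$ are the \emph{vertices} of $K_w$. Let $\GG$ be the group generated by the reflections in the perpendicular bisectors of pairs of points of $V_0$.

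\begin{definition}\label{def-K}
We call $K$ an \emph{admissible nested fractal} if $\#V_0\ge3$ and
\begin{itemize}
\item[(K1)] $K$ is connected and $K_i\cap K_j=F_i(V_0)\cap F_j(V_0)$ for $i\ne j$;
\item[(K2)] each $g\in\GG$ preserves $V_0$ and permutes the $1$-cells;
\item[(K3)] each point of $V_0$ lies in only one $1$-cell, $K\setminus V_0$ is connected, and there exists $c_0>0$ such that disjoint $n$-cells are at distance at least $c_0L^{-n}$.
\end{itemize}
\end{definition}

Conditions (K1) and (K2) are the nesting and symmetry axioms of Lindstr\o m \cite{Li}. Condition (K3) is elementary to check for the gaskets and the Vicsek set.

For $z\in V_0$, we also write $z$ for the letter with $F_z(z)=z$. Then $K_z\cap V_0=\{z\}$, and $K_{z^n}$ is the only $n$-cell containing $z$. Hence distinct $n$-cells meet only at common vertices, and each cell has boundedly many neighbors. With $\alpha:=\log N/\log L$, we have $\mu(K_w)=N^{-|w|}$ and $\mu(B(x,r))\ls r^\alpha$. If $g\in\GG$ maps $K_i$ onto $K_j$, then $g\circ F_i=F_j\circ g$.

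We use the following existence theorem, due to Cao, Gu, and Qiu \cite[Theorems 4.2 and 6.3]{CGQ} and Kajino and Shimizu \cite[Section 8]{KS}; see \cite{HPS} for the planar gasket. \emph{For any $p\in(1,\infty)$, there exist $\rho>1$ and a $\GG$-invariant function $E_0:\rr^{V_0}\to[0,\infty)$ such that}
\begin{itemize}
\item[(E1)] \emph{$E_0^{1/p}$ is a semi-norm which vanishes exactly on constants and satisfies the $p$-Clarkson inequalities; in particular, $E_0$ is $C^1$ and is strictly convex modulo constants;}
\item[(E2)] \emph{$E_0(u\vee v)+E_0(u\wedge v)\le E_0(u)+E_0(v)$;}
\item[(E3)] \emph{$E_0(u)=\min\{\rho\sum_iE_0(v\circ F_i):\ v\in\rr^{V_1},\ v|_{V_0}=u\}$.}
\end{itemize}
Fix such a pair and define $\beta$ by $\rho=L^{\beta-\alpha}$. Put
\[
e_w(f):=\rho^{|w|}E_0(f\circ F_w|_{V_0})\quad\text{and}\quad \E_n(f):=\sum_{|w|=n}e_w(f).
\]
By (E3), $e_w\le\sum_ie_{wi}$. Let $\E:=\lim_n\E_n$, $\|f\|:=\E(f)^{1/p}$, and $\F:=\{f\in C(K):\ \E(f)<\infty\}$. The semi-norm $\|\cdot\|$ inherits the Clarkson inequalities and hence is uniformly convex. Any vertex of a cell is joined to a vertex of its parent by a chain of at most $N$ sibling cells. Therefore
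\begin{equation}\label{morrey}
(\osc_Kf)^p\ls\Big[\sum_{n\ge0}\rho^{-n/p}\E_n(f)^{1/p}\Big]^p\ls\sum_{n\ge0}\rho^{-n/2}\E_n(f)\ls\E(f).
\end{equation}
Applied on cells, this shows that families of bounded energy are equicontinuous.

Put $\Gamma_f(w):=\rho^{|w|}\E(f\circ F_w)$, so that $\Gamma_f(w)=\sum_i\Gamma_f(wi)$. The \emph{energy measure} is given by $\int\psi\,d\Gamma_f=\lim_n\sum_{|w|=n}\psi(x_w)\Gamma_f(w)$ for $\psi\in C(K)$, where $x_w\in K_w$. By the H\"older inequality,
\begin{equation}\label{TV}
\sum_{|w|=n}|\Gamma_f(w)-\Gamma_{f'}(w)|\le p\,(\|f\|+\|f'\|)^{p-1}\|f-f'\|.
\end{equation}

A function $h\in\F$ is \emph{harmonic} if $\E(h)=\E_0(h)$. Every $u\in\rr^{V_0}$ has a unique harmonic extension. If $h$ is harmonic, then so is $h\circ F_w$, and $e_w(h)=\Gamma_h(w)$. A function $f\in\F$ is \emph{piecewise harmonic of level $n$} if $f\circ F_w$ is harmonic whenever $|w|=n$. Such functions are dense in $\F$. Indeed, the one that agrees with $f$ on $V_n$, say $f_n$, satisfies $\E(f_n)=\E_n(f)\le\E((f+f_n)/2)$, and uniform convexity gives $\|f-f_n\|\to0$. In the same way, harmonic extension is continuous from $\rr^{V_0}$ to $(\F,\|\cdot\|)$.

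Let $\HH$ be the set of non-constant harmonic functions modulo constants. By the last observation, $\HH_1:=\{h\in\HH:\ \|h\|=1\}$ is compact.

For $z\in V_0$, define the \emph{current} $j_z(h):=-p^{-1}\partial_zE_0(h|_{V_0})$. It is continuous, odd, and homogeneous of degree $p-1$, and $\sum_zj_z(h)=0$. Differentiating the minimum in (E3), we obtain the Kirchhoff laws for harmonic $h$:
\begin{equation}\label{kirch}
j_z(h)=\rho\,j_z(h\circ F_z),\qquad
\sum_{|w|=n,\ y\in V_0,\ F_w(y)=x}j_y(h\circ F_w)=0\quad\text{for }x\in V_n\setminus V_0.
\end{equation}

The next two lemmas are a strong comparison principle and a nonlinear Perron--Frobenius theorem. Results of this kind are due to Kajino and Shimizu (see the survey \cite{KS2}). We prove the versions that we need.

\begin{lemma}\label{comp}
Let $h\ne h'$ be harmonic with $h\le h'$ on $V_0$. Then
\begin{itemize}
\item[\rm(i)] $h<h'$ on $K\setminus V_0$;
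\item[\rm(ii)] $j_z(h)<j_z(h')$ for any $z\in V_0$ with $h(z)=h'(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
By (E2) and the uniqueness of minimizers, $h\le h'$ on $K$.

Let $u\le v$ in $\rr^{V_0}$ and $S:=\{u=v\}$. For $z\in S$, apply (E2) to $u+t\one_{\{z\}}$ and $v$ and let $t\downarrow0$. This gives $j_z(u)\le j_z(v)$. We claim that, if $\emptyset\ne S\ne V_0$, the inequality is strict for some $z\in S$. Choose $t>0$ with $u':=u+t\one_{V_0\setminus S}\le v$. Strict convexity and $\sum_zj_z=0$ give
\[
\sum_{z\in S}j_z(u)<\sum_{z\in S}j_z(u')\le\sum_{z\in S}j_z(v),
\]
which proves the claim.

Let $K_w$ be disjoint from $V_0$. If $h=h'$ at some but not all of its vertices, then the claim contradicts \eqref{kirch} at one of them. Thus, by weak comparison on $K_w$, either $h=h'$ on $K_w$ or $h<h'$ on $K_w$. The $n$-cells containing a point form a neighborhood of it, so $\{h=h'\}\setminus V_0$ is open and closed in $K\setminus V_0$. This proves (i).

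By (i), the only point of $V_0$ at which $h\circ F_z=h'\circ F_z$ is $z$. The claim and \eqref{kirch} now give (ii).
\end{proof}

\begin{lemma}\label{PF}
Let $\theta:=\rho^{-1/(p-1)}\in(0,1)$ and $z\in V_0$. There exists $\varphi_z\in\HH$, with $j_z(\varphi_z)=1$ and with a strict minimum at $z$, such that, for any harmonic $h$,
\begin{equation}\label{PFeq}
\theta^{-n}h\circ F_z^n\to\sgn(j_z(h))\,|j_z(h)|^{\frac1{p-1}}\varphi_z\quad\text{in }\|\cdot\|\text{ as }n\to\infty.
\end{equation}
Moreover, $\osc_K(h\circ F_z^n)\ls\theta^n\|h\|$, and $\varphi_{g(z)}\circ g=\varphi_z$ for any $g\in\GG$.
\end{lemma}

\begin{proof}
Normalize all functions to vanish at $z$. By Lemma \ref{comp}(i), the map $h\mapsto h\circ F_z$ sends nonzero nonnegative harmonic functions to functions that are positive off $z$. The Brouwer theorem gives such a function $\varphi_z$ with $\varphi_z\circ F_z=t\varphi_z$ for some $t>0$. By Lemma \ref{comp}(ii), we may normalize it so that $j_z(\varphi_z)=1$. Then \eqref{kirch} gives $\rho t^{p-1}=1$, that is, $t=\theta$.

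The map $Bh:=\theta^{-1}h\circ F_z$ preserves the order and $j_z$, and it fixes all real multiples of $\varphi_z$. Since $|h|\ls\|h\|\varphi_z$, we have $|B^nh|\ls\|h\|\varphi_z$, which is the oscillation bound. Let $M(h):=\max_{V_0\setminus\{z\}}h/\varphi_z$. The sequence $M(B^nh)$ decreases to some $M$, so any limit point $\bar h$ of $B^nh$ satisfies $M(\bar h)=M(B\bar h)=M$. By Lemma \ref{comp}(i), this forces $\bar h=M\varphi_z$. Since $j_z(\bar h)=j_z(h)$, we obtain \eqref{PFeq}. The last assertion follows from \eqref{PFeq} and $g\circ F_z=F_{g(z)}\circ g$.
\end{proof}

\section{A Liouville Theorem and the Dimension of Energy Measures}\label{s3}

In this section, we show that bounded, uniformly continuous, symmetric functions with a mean value property on $\HH$ are constant, and we use this to define $D$.

From now on, let
\[
\kappa:=\alpha+\frac{\gamma p}q,\qquad a:=L^{\frac\beta p+\frac\gamma q}=(\rho L^\kappa)^{\frac1p},\qquad T:=a\theta,
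\]
and let $\varphi$ be one of the functions $\varphi_z$. For $h\in\HH$, put
\[
h^w:=a^{|w|}h\circ F_w\quad\text{and}\quad P_h(w):=\Gamma_h(w)/\E(h).
\]
Then $P_h$ is a probability on the words of each length, and
\begin{equation}\label{cocycle}
P_h(wv)=P_h(w)P_{h^w}(v),\qquad\|h^w\|^p=L^{\kappa|w|}P_h(w)\|h\|^p.
\end{equation}
Words with $P_h(w)=0$ are omitted from all sums weighted by $P_h$.

\begin{definition}\label{def-NA}
Let $\JJ$ be the set of all nonzero numbers $|\rho^{|w|}j_z(\varphi\circ F_w)|^{1/(p-1)}$, where $w$ is a word and $z\in V_0$. The exponent $\gamma$ is \emph{non-arithmetic} if $\JJ\cup\{T\}$ generates a dense subgroup of the multiplicative group $(0,\infty)$.
\end{definition}

We call $U:\HH\to\rr$ \emph{regular} if it is bounded, $U(\pm h\circ g)=U(h)$ for all $g\in\GG$, and
\[
\sup\left\{|U(h)-U(h')|:\ \|h-h'\|\le\va\|h\|\right\}\to0\quad\text{as }\va\to0.
\]

\begin{theorem}\label{liou}
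Let $U$ be regular and assume that
\begin{equation}\label{mean}
U(h)=\sum_{i=1}^NP_h(i)\,U(h^i)\quad\text{for any }h\in\HH.
\end{equation}
Then $U$ is constant in each of the following cases:
\begin{itemize}
\item[\rm(i)] $U(th)=U(h)$ for all $t>0$ and $h\in\HH$;
\item[\rm(ii)] $\gamma$ is non-arithmetic.
\end{itemize}
\end{theorem}

\begin{proof}
Let $M:=\sup U$. Iterating \eqref{mean}, we see that, for fixed $h$ and $w$ with $P_h(w)>0$ and any positive sequence $(t_k)$,
\begin{equation}\label{prop}
U(t_kh)\to M\quad\text{implies}\quad U(t_kh^w)\to M.
\end{equation}
By \eqref{PFeq}, if $r:=|\rho^{|w|}j_z(h\circ F_w)|^{1/(p-1)}\ne0$, then
\begin{equation}\label{asym}
T^{-|w|-n}h^{wz^n}\to\pm r\varphi_z\quad\text{as }n\to\infty.
\end{equation}
Call a positive sequence $(t_k)$ \emph{extremal} for $U$ if $U(T^mt_k\varphi)\to M$ as $k\to\infty$ for each $m\in\mathbb Z$.

\emph{Step 1: an extremal sequence exists.} By the compactness of $\HH_1$ and regularity, there exist $h\in\HH_1$ and $s_k>0$ with $U(s_kh)\to M$. Since $\sum_zj_z(h)h(z)=-\E(h)$, there exists $z$ with $r:=|j_z(h)|^{1/(p-1)}\ne0$. By \eqref{prop}, after passing to a subsequence, $U(s_kh^{z^n})>M-1/k$ for all $n\le2k$. Taking $n=k+m$ in \eqref{asym} and using regularity, we find that $t_k:=rT^ks_k$ is extremal.

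In case (i) this gives $U(\varphi)=\sup U$. The same argument applies to $-U$, so $U$ is constant.

\emph{Step 2: if $(t_k)$ is extremal, then so are $(Tt_k)$ and $(rt_k)$ for any $r\in\JJ$.} The first assertion is clear. Let $r$ come from $w$ and $z$. For fixed $m$ and $n$, \eqref{prop} gives
\[
U\left(T^mt_k\,T^{-|w|-n}\varphi^{wz^n}\right)\to M\quad\text{as }k\to\infty.
\]
By \eqref{asym} and regularity, the left-hand side differs from $U(T^mrt_k\varphi)$ by a quantity that tends to $0$ as $n\to\infty$, uniformly in $k$. Hence $(rt_k)$ is extremal.

\emph{Step 3: case} (ii). Fix $t>0$. The function $W(h):=U(th)-U(h)$ is regular and satisfies \eqref{mean}. Let $(t_k)$ be extremal for $W$ and let $\Sigma$ be the semigroup generated by $\JJ\cup\{T\}$. By Step 2, $W(xt_k\varphi)\to\sup W$ for any $x\in\Sigma$.

Given $\va>0$, non-arithmeticity provides $x,y\in\Sigma$ with $1<x/y<1+\va$. The numbers $x^iy^{n-i}$, $0\le i\le n$, form arbitrarily long geometric progressions in $\Sigma$ with ratio $x/y$. Thus, for any $l\in\mathbb N$, there exists $s>0$ such that each of $s,st,\ldots,st^{l-1}$ is within a factor $1+\va$ of an element of $\Sigma$. By telescoping and regularity,
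\[
2\sup|U|\ge\liminf_{k\to\infty}\sum_{i=0}^{l-1}W(st^it_k\varphi)\ge l\,[\sup W-o(1)]\quad\text{as }\va\to0.
\]
Since $l$ is arbitrary, $\sup W\le0$. This holds for all $t>0$, so $U(th)=U(h)$, and case (i) applies.
\end{proof}

For $h\in\HH$, define the entropy $I_n(h):=-\sum_{|w|=n}P_h(w)\log P_h(w)$. It does not depend on $q$ or $\gamma$.

\begin{proposition}\label{dim}
There exists $D\in[0,\alpha)$ with the following properties.
\begin{itemize}
\item[\rm(i)] $I_n/n\to D\log L$ uniformly on $\HH$.
\item[\rm(ii)] For any $\va>0$, there exist $C,c>0$ such that, for any $h\in\HH$, the words of length $n$ with $P_h(w)\notin[L^{-n(D+\va)},L^{-n(D-\va)}]$ have total $P_h$-mass at most $Ce^{-cn}$.
\item[\rm(iii)] Let $f\in\F$. The largest $\Gamma_f$-mass of a family of at most $L^{nt}$ words of length $n$ tends, as $n\to\infty$, to $0$ if $t<D$ and to $\E(f)$ if $t>D$.
\end{itemize}
\end{proposition}

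\begin{proof}
By \eqref{cocycle},
\begin{equation}\label{chain}
I_{n+k}(h)=I_n(h)+\sum_{|w|=n}P_h(w)I_k(h^w).
\end{equation}
If two probabilities on $N^n$ points have total variation distance $\delta$, their entropies differ by at most $\delta n\log N+\log2$. With \eqref{TV}, this shows that the continuous functions $I_n/n$ are equicontinuous on $\HH_1$. Each of their limit points is regular and homogeneous of degree $0$, and satisfies \eqref{mean} by \eqref{chain}. By Theorem \ref{liou}(i), it is constant. Thus $\max I_n-\min I_n=o(n)$. Since $\max I_n$ is subadditive, (i) holds for some $D\in[0,\alpha]$.

To prove (ii), choose $k$ with $|I_k/k-D\log L|\le\frac\va4\log L$. For $\eta\in\rr$ with $|\eta|$ small,
\[
\sum_{|v|=k}P_h(v)^{1+\eta}\le1-\eta I_k(h)+C_k\eta^2\le L^{-k(\eta D-|\eta|\va/2)}.
\]
Iterating, we obtain $\sum_{|w|=n}P_h(w)^{1+\eta}\ls_\va L^{-n(\eta D-|\eta|\va/2)}$. The Chebyshev inequality, used with both signs of $\eta$, gives (ii).

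Assertion (ii) implies (iii) for harmonic functions, and hence for piecewise harmonic functions. The general case follows by density and \eqref{TV}.

It remains to exclude $D=\alpha$. In that case subadditivity gives $\max I_n=n\log N$ for all $n$. By compactness, there exists $h\in\HH_1$ with $P_h(w)=N^{-|w|}$ for all $w$. Choose $z$ with $j_z(h)\ne0$. By \eqref{PFeq}, $P_h(z^n)\sim_h\rho^n\theta^{pn}=\theta^n$. Therefore $\theta=1/N$ and $\rho=N^{p-1}$, and \eqref{morrey} gives $\osc_{K_w}h\ls N^{-|w|}$.

On the other hand, any two points of $V_0$ are joined by a chain of at most $N-1$ cells of level $1$. Otherwise a shortest chain would use all the cells, and the intersection graph of the $1$-cells would be a path with some $K_z$ as an end. By symmetry every $K_z$ would be an end, contrary to $\#V_0\ge3$. By iteration, any two points of $V_0$ are joined by a chain of at most $(N-1)^n$ cells of level $n$. Hence $h$ is constant on $V_0$, a contradiction.
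\end{proof}

Observe that $\kappa-D=\frac pq(\gamma-\gamma_*)$. When this number is nonzero, we denote its sign by $\varsigma$.

\section{Weak-Type Estimates}\label{s4}

In this section, we prove Theorem \ref{thmA}. Put $G(f):=\|\Phi_1f\|_{L^p(\mu)}^p$, so that $\|\Phi_\ld f\|_{L^p(\mu)}^p=\ld^pG(f/\ld)$. Since $\gamma\ne0$ or $q=p$, for any set $I$ of nonnegative integers,
\begin{equation}\label{geom}
\Big(\sum_{n\in I}L^{-\gamma n}\Big)^{\frac pq}\sim\sum_{n\in I}N^nL^{-\kappa n}.
\end{equation}

\subsection{Proof of Theorem \ref{thmA}: Upper Estimate}

The main step is the following bound on the time spent in a dyadic window.

\begin{proposition}\label{green}
Let $\kappa\ne D$. Then, for any $f\in\F$ and $t>0$,
\[
\sum_{w:\ t\le L^{\kappa|w|}e_w(f)<2t}e_w(f)\ls\E(f).
\]
\end{proposition}

\begin{proof}
By homogeneity we may take $t=1$. Let $\delta:=|\kappa-D|\log L$ and choose $k$ with $|I_k/k-D\log L|\le\delta/4$. Below, $v$ runs over the words of length $k$. Put $\Delta_w:=\sum_ve_{wv}-e_w\ge0$. By telescoping, $\sum_w\Delta_w\le k\E(f)$.

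When $e_w>0$, let
\[
t_w:=\log(L^{\kappa|w|}e_w),\qquad\pi_v:=e_{wv}/e_w,\qquad\xi_v:=t_{wv}-t_w=\log\pi_v+k\kappa\log L,
\]
omitting the words $v$ with $\pi_v=0$. If $\Delta_w=0$, then $f\circ F_w$ agrees on $V_k$ with a harmonic function, and hence $\varsigma\sum_v\pi_v\xi_v\ge3k\delta/4$. The functions $u$ on $V_k$ with $\E_0(u)=1$ and $\E_k(u)\le2$ form a compact set modulo constants. Thus there exists $\va\in(0,1)$, independent of $f$ and $w$, such that
\begin{equation}\label{drift}
\varsigma\sum_v\pi_v\xi_v\ge\frac{k\delta}2\quad\text{whenever}\quad\Delta_w<\va e_w.
\end{equation}
For these $w$ we have $\pi_v\le2$, so $\sum_v\pi_v\xi_v^2e^{|\xi_v|/2}\ls1$.

For $\eta\in(0,1/2]$, let $V(s):=\varsigma\int_0^se^{-\eta|r|}\,dr$. Then $|V|\le1/\eta$ and
\[
\left|V(s+\xi)-V(s)-\varsigma e^{-\eta|s|}\xi\right|\le\eta\,e^{-\eta|s|}\xi^2e^{\eta|\xi|}.
\]
Put $Y_w:=e_wV(t_w)$, with $Y_w:=0$ if $e_w=0$. Fix $\eta$ small. If $\Delta_w<\va e_w$, then \eqref{drift} gives
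\[
\sum_vY_{wv}-Y_w=e_w\sum_v\pi_v[V(t_w+\xi_v)-V(t_w)]+\Delta_wV(t_w)\ge\frac{k\delta}4e_we^{-\eta|t_w|}-\frac{\Delta_w}\eta.
\]
If $\Delta_w\ge\va e_w$, then $e_w$, $|Y_w|$, and $\sum_v|Y_{wv}|$ are all $\ls\Delta_w$. In both cases,
\[
\frac{k\delta}4e_we^{-\eta|t_w|}\le\sum_vY_{wv}-Y_w+C\Delta_w.
\]
Sum this over $|w|\le n$. The terms involving $Y$ telescope to at most $2k\E(f)/\eta$. Letting $n\to\infty$, we obtain $\sum_we_we^{-\eta|t_w|}\ls\E(f)$, which proves Proposition \ref{green}.
\end{proof}

\begin{proof}[Proof of the upper estimate in Theorem \ref{thmA}(i)]
It suffices to show that $G(f)\ls\E(f)$ for $f\in\F$. Put $O_w:=\rho^{|w|}(\osc_{K_w}f)^p$.

For $x\ne y$, let $n=n(x,y)$ be the largest integer $n\ge0$ with $|x-y|<c_0L^{-n}$, or $0$ if there is none. Then $|x-y|\sim L^{-n}$, and any $n$-cells containing $x$ and $y$ are neighbors. If $(x,y)\in A_1(f)$, one of these two cells satisfies $O_w\ge c_1L^{-\kappa n}$, where $c_1>0$ is a fixed constant. For fixed $x$, the points $y$ with $n(x,y)=n$ contribute $\ls L^{-\gamma n}$ to the inner integral. By \eqref{geom} and the bound on the number of neighbors,
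\begin{equation}\label{discrete}
G(f)\ls\sum_{w:\ O_w\ge c_1L^{-\kappa|w|}}L^{-\kappa|w|}.
\end{equation}

Let $\delta_w:=\sum_ie_{wi}-e_w\ge0$, so that $\E_n=\E_0+\sum_{|u|<n}\delta_u$ and $\sum_w\delta_w\le\E(f)$. Applying \eqref{morrey} to $f\circ F_w$, we get
\[
O_w\ls e_w+R_w,\quad\text{where}\quad R_w:=\sum_u\rho^{-|u|/2}\delta_{wu}\quad\text{and}\quad\sum_wR_w\ls\E(f).
\]
Thus each word in \eqref{discrete} satisfies either $L^{-\kappa|w|}\ls R_w$ or $L^{\kappa|w|}e_w\ge c_2$, with a fixed $c_2>0$. Words of the first kind contribute $\ls\E(f)$. By Proposition \ref{green}, the words with $2^jc_2\le L^{\kappa|w|}e_w<2^{j+1}c_2$ contribute $\ls2^{-j}\E(f)$. Summing over $j\ge0$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}: Lower Estimate}

In this subsection, $\gamma=\gamma_*$ is allowed. We average over scales, in the spirit of \cite{Po,BSVY,BPY}.

\begin{proof}[Proof of the lower estimate in Theorem \ref{thmA}(i)]
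Assume that $A:=\sup_\ld\|\Phi_\ld f\|_{L^p(\mu)}^p<\infty$ and, at first, that $f$ is bounded. Let $m_w$ be a median of $f$ on $K_w$ and put
\[
Q_w:=\rho^{|w|}\max_v|m_v-m_w|^p,\qquad S_n:=\sum_{|w|=n}Q_w,
\]
where $K_v$ runs over the neighbors of $K_w$. We first show that
\begin{equation}\label{lsc}
\E(f)\ls\liminf_{n\to\infty}S_n.
\end{equation}
Let $f_n$ be piecewise harmonic of level $n$ and equal, at each $x\in V_n$, to the median on one $n$-cell containing $x$. Then $\E(f_n)\ls S_n$ and $|f_n-m_w|^p\le\rho^{-n}S_n$ on each $n$-cell $K_w$. The medians on the cells containing $x$ converge to $f(x)$ for almost every $x$. Hence, along any subsequence on which $S_n$ is bounded, the equicontinuous functions $f_n$ converge uniformly to a representative of $f$. Each $\E_k$ is continuous under uniform convergence, and \eqref{lsc} follows.

Next, let $|w|=n$, let $v$ realize the maximum in $Q_w$, and assume for instance that $m_v\ge m_w$. We have $f\le m_w$ on at least half of $K_w$ and $f\ge m_v$ on at least half of $K_v$. For each $x$ in the first set, remove from the second a ball about $x$ whose radius is a small fixed multiple of $L^{-n}$. What remains has measure at least $N^{-n}/4$ and consists of points $y$ with $|x-y|\sim L^{-n}$. If $L^{\kappa n}Q_w\ge C_1\ld^p$ with $C_1$ a large constant, then all these pairs lie in $A_\ld(f)$. The annuli $\{y:\ |x-y|\sim L^{-n}\}$ have bounded overlap, so \eqref{geom} gives
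\[
\ld^p\sum_{w:\ L^{\kappa|w|}Q_w\ge C_1\ld^p}L^{-\kappa|w|}\ls A.
\]
Consequently,
\begin{equation}\label{window}
\sum_{w:\ t\le L^{\kappa|w|}Q_w<2t}Q_w\ls A\quad\text{for any }t>0.
\end{equation}

The words with $Q_w<(2N)^{-|w|}$ contribute at most $2$ to $\sum_nS_n$. For the other words of length at most $l$, we have $(2N)^{-l}\le Q_w\le\rho^l(2\|f\|_\infty)^p$. The corresponding numbers $L^{\kappa|w|}Q_w$ therefore lie in at most $Cl+C_f$ dyadic windows. By \eqref{window}, $\sum_{n\le l}S_n\ls1+A(l+C_f)$. Thus $\liminf_nS_n\ls A$, and \eqref{lsc} gives $\E(f)\ls A$.

For general $f$, truncation does not increase $A$. By \eqref{morrey}, all truncations of $f$ have essential oscillation $\ls A^{1/p}$. Hence $f$ is essentially bounded and the preceding case applies.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}: The Critical Exponent}

\begin{proof}[Proof of Theorem \ref{thmA}(ii)]
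Let $\kappa=D$ and $A<\infty$. By the preceding subsection, $f\in\F$ and both \eqref{lsc} and \eqref{window} hold. By \eqref{morrey}, $Q_w\ls\sum_v\Gamma_f(v)$, where $K_v$ runs over the neighbors of $K_w$. In particular, $S_n\ls\E(f)$.

Fix $\va>0$ and consider words of length $n$. The number of words with $Q_w>L^{-n(D-\va)}$, together with their neighbors, is $\ls_fL^{n(D-\va)}$. By Proposition \ref{dim}(iii), these words contribute $o(1)$ to $S_n$.

The same proposition provides a family of at most $L^{n(D+\va/2)}$ words carrying all but $o(1)$ of the $\Gamma_f$-mass. Among the words with $Q_w<L^{-n(D+\va)}$, those with a neighbor in this family contribute $\ls L^{-n\va/2}$ to $S_n$, and the others contribute $o(1)$.

All remaining words satisfy $L^{-\va n}\le L^{Dn}Q_w\le L^{\va n}$. By \eqref{window},
\[
\sum_{n\le l}S_n\ls A(\va l+1)+o(l)\quad\text{as }l\to\infty.
\]
By \eqref{lsc}, $\E(f)\ls\va A$. Since $\va$ is arbitrary, $f$ is constant.
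\end{proof}

\section{The Limiting Formula}\label{s5}

In this section, $\gamma\ne\gamma_*$, and we prove Theorem \ref{thmB} for non-arithmetic $\gamma$. We need two lemmas. The first says that $G$ is self-similar up to an error that is small at both ends of the scale of amplitudes. Let $G^\times$ be defined as $G$, but with $y$ restricted to the $1$-cells that do not contain $x$.

\begin{lemma}\label{cross}
There exists $\va_0>0$ such that, for any piecewise harmonic $f$ and any $t>0$,
\[
0\le G(tf)-L^{-\kappa}\sum_{i=1}^NG(ta\,f\circ F_i)\le C_f\,t^p\min\{t,t^{-1}\}^{\va_0}.
\]
The constant $C_f$ is uniform over $f\in\HH_1$.
\end{lemma}

\begin{proof}
By a change of variables, the subtracted term is $G(tf)$ with $y$ restricted to the $1$-cell of $x$. This gives the first inequality.

Let $x$ and $y$ lie in different $1$-cells and let $n:=n(x,y)\ge1$. Their $n$-cells meet at a point of $V_1$, so both have the form $K_{iz^{n-1}}$ with $z\in V_0$. Hence \eqref{discrete} holds for $G^\times$ with the sum restricted to these words and the empty word. For such a word of length $n$, Lemma \ref{PF} gives $O_w\le C_f\rho^n\theta^{pn}=C_f\theta^n$. Therefore, for $|\eta|\le1$,
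\[
G^\times(tf)\ls\sum_{n:\ c_1L^{-\kappa n}\le C_ft^p\theta^n}L^{-\kappa n}\ls_f\sum_{n\ge0}t^p\theta^n\left(t^p\theta^nL^{\kappa n}\right)^\eta.
\]
The last series converges when $|\eta|$ is small. Using both signs of $\eta$, we obtain $G^\times(tf)\ls_ft^p\min\{t,t^{-1}\}^{p|\eta|}$.

If $p\le q$, the difference in the lemma is at most $G^\times(tf)$. If $p>q$, the mean value theorem and the H\"older inequality bound it by $\frac pqG(tf)^{1-q/p}G^\times(tf)^{q/p}$. Since $G(tf)\ls t^p\E(f)$, Lemma \ref{cross} follows.
\end{proof}

For $h\in\HH$ and $\tau\in(0,1]$, put
\[
\Psi_0(h):=\frac{G(h)}{\E(h)}\quad\text{and}\quad\Psi_\tau(h):=\frac1\tau\int_0^\tau\Psi_0(e^sh)\,ds.
\]
These functions are uniformly bounded. By Lemma \ref{cross} and \eqref{cocycle}, for $\tau\in[0,1]$ they satisfy the renewal equation
\begin{equation}\label{renew}
\Psi_\tau(h)=\sum_iP_h(i)\Psi_\tau(h^i)+\zeta_\tau(h),\qquad0\le\zeta_\tau(h)\ls\min\{\|h\|,\|h\|^{-1}\}^{\va_0}.
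\end{equation}

\begin{lemma}\label{stop}
Let $r>0$ and $h\in\HH$ satisfy $\|h\|^\varsigma<r^\varsigma$. Let $\WW$ be the set of words $w$ with $P_h(w)>0$ such that $\|h^w\|^\varsigma\ge r^\varsigma$, while no proper prefix of $w$ has this property. Then
\begin{itemize}
\item[\rm(i)] $\sum_{w\in\WW}P_h(w)=1$;
\item[\rm(ii)] for $R\ge1$, the words $w\in\WW$ with $\|h^w\|\notin[r/R,Rr]$ have total $P_h$-mass $\ls R^{-p}$;
\item[\rm(iii)] $0\le\Psi_\tau(h)-\sum_{w\in\WW}P_h(w)\Psi_\tau(h^w)\ls r^{\varsigma\va_0}$ for any $\tau\in[0,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{cocycle} and Proposition \ref{dim}(ii), the mass of the words of length $n$ with $\|h^w\|^\varsigma<r^\varsigma$ tends to $0$. This gives (i). Proposition \ref{green} gives
\begin{equation}\label{green2}
\sum_{w:\ s\le\|h^w\|<2s}P_h(w)\ls1\quad\text{for any }s>0.
\end{equation}
Iterate \eqref{renew} until $\WW$ is reached. By (i), the difference in (iii) equals $\sum_vP_h(v)\zeta_\tau(h^v)$, summed over the words $v$ with no prefix in $\WW$. These words satisfy $\|h^v\|^\varsigma<r^\varsigma$, and summing \eqref{green2} over dyadic windows proves (iii).

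If $\varsigma=1$, then (ii) follows from $\|h^{vi}\|\le L^{\kappa/p}\|h^v\|$. Let $\varsigma=-1$ and let $w=vi\in\WW$ satisfy $\|h^w\|<r/R$. By \eqref{cocycle}, $P_h(w)\ls R^{-p}P_h(v)(r/\|h^v\|)^p$. Since $\|h^v\|>r$, another application of \eqref{green2} proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB} for non-arithmetic $\gamma$]
We proceed in five steps.

\emph{Step 1: $\Psi_\tau$ is regular for $\tau>0$.} For $\delta\in(0,1/2)$ and $f,f'\in\F$,
\[
A_1(f)\subset A_1\Big(\frac{f'}{1-\delta}\Big)\cup A_1\Big(\frac{f-f'}\delta\Big).
\]
Since $(x+y)^{p/q}\le(1+\delta)x^{p/q}+C_\delta y^{p/q}$ for $x,y\ge0$, the upper estimate of Theorem \ref{thmA} gives
\begin{equation}\label{quasi}
G(f)\le(1+\delta)\,G\Big(\frac{f'}{1-\delta}\Big)+C_\delta\,\E(f-f').
\end{equation}
Let $h,h'\in\HH$ with $\|h-h'\|\le\va\|h\|$ and $\va<1/2$. Apply \eqref{quasi} to $e^sh$ and $e^sh'$ and average over $s\in[0,\tau]$. We obtain
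\[
\Psi_\tau(h)\le\Psi_\tau(h')+C(\va+\delta/\tau)+C_\delta\va^p.
\]
The roles of $h$ and $h'$ can be exchanged, and the required symmetry is clear. Hence $\Psi_\tau$ is regular.

\emph{Step 2: the limit for harmonic functions.} Fix $\tau>0$ and let $r_k^\varsigma\to0$. By Step 1 and the Arzel\`a--Ascoli theorem, a subsequence of $\Psi_\tau(r_k\,\cdot)$ converges locally uniformly on $\HH$ to a regular function. By \eqref{renew}, this function satisfies \eqref{mean}, so it is constant by Theorem \ref{liou}(ii). Thus, for each $R$, the oscillation $\omega(r,R)$ of $\Psi_\tau$ on $\{r/R\le\|h\|\le Rr\}$ tends to $0$ as $r^\varsigma\to0$. By Lemma \ref{stop}, whenever $\|h\|^\varsigma<r^\varsigma$,
\[
|\Psi_\tau(h)-\Psi_\tau(r\varphi/\|\varphi\|)|\le\omega(r,R)+CR^{-p}+Cr^{\varsigma\va_0}.
\]
Choosing first $R$ and then $r$, we conclude that $\Psi_\tau(h)$ has a limit $c_\tau$ as $\|h\|^\varsigma\to0$.

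Since $G(th)$ is nondecreasing in $t$,
\[
e^{-p\tau}\Psi_\tau(e^{-\tau}h)\le\Psi_0(h)\le e^{p\tau}\Psi_\tau(h).
\]
The lower and upper limits of $\Psi_0$ therefore lie between $e^{-p\tau}c_\tau$ and $e^{p\tau}c_\tau$. Letting $\tau\to0$, we see that $\Psi_0(h)$ has a finite limit $c$ as $\|h\|^\varsigma\to0$.

\emph{Step 3: $c>0$.} The functions in $\HH_1$ are equicontinuous and their oscillations are bounded below. Hence there exists $t_1>0$ with $\inf_{h\in\HH_1}G(t_1h)>0$. Choose $R$ so that the mass in Lemma \ref{stop}(ii) is at most $1/2$, and let $r:=Rt_1$. By monotonicity, $\Psi_0$ has a positive lower bound on $\{r/R\le\|h\|\le Rr\}$. The first inequality of Lemma \ref{stop}(iii) then gives $c>0$.

\emph{Step 4: proof of \eqref{limit}.} Step 2 says that
\begin{equation}\label{total}
t^{-p}G(tf)\to c\,\E(f)\quad\text{as }t^\varsigma\to0
\end{equation}
for harmonic $f$. By Lemma \ref{cross}, the identity $L^{-\kappa}a^p=\rho$, and induction on the level, \eqref{total} holds for piecewise harmonic $f$. By density and \eqref{quasi}, used in both directions, it holds for every $f\in\F$.

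Let $t=1/\ld$ and $|w|=n$. Restricting $y$ to $K_w$, we have
\[
\int_{K_w}(\Phi_\ld f)^p\,d\mu\ge t^{-p}L^{-\kappa n}G(ta^nf\circ F_w)\to c\,\Gamma_f(w).
\]
By \eqref{total}, the sum of the left-hand sides over $|w|=n$ tends to $c\sum_w\Gamma_f(w)$. Hence each of them tends to $c\,\Gamma_f(w)$. Since $\psi$ is uniformly continuous, \eqref{limit} follows.

\emph{Step 5: proof of \eqref{const}.} Let $q=p$. Then $\zeta_0=G^\times/\E$. Sorting the pairs $(x,y)$ by the smallest cell containing both points, we obtain
\begin{equation}\label{series}
\Psi_0(h)=\sum_wP_h(w)\zeta_0(h^w).
\end{equation}
Let $B_n(h)$ be the integral of $|h(x)-h(y)|^p|x-y|^{-\alpha-\beta}$ with respect to $\mu\times\mu$ over the pairs lying in different $n$-cells. It does not depend on $\gamma$. The Tonelli theorem gives $\int_\rr\zeta_0(e^sh)\,ds=B_1(h)/(p\E(h))$. Fix $h\in\HH_1$. By scaling,
\begin{equation}\label{Bn}
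\sum_{|w|<n}P_h(w)\int_\rr\zeta_0(e^sh^w)\,ds=\frac{B_n(h)}p.
\end{equation}
Put $\nu:=p^{-1}|\kappa-D|\log L$. By Step 2 and \eqref{series},
\begin{equation}\label{cesaro}
c\nu n+o(n)=\int_0^{\nu n}\Psi_0(e^{-\varsigma s}h)\,ds=\sum_wP_h(w)\int_0^{\nu n}\zeta_0(e^{-\varsigma s}h^w)\,ds.
\end{equation}
The last integrand is $\ls e^{-\va_0|s-s_w|}$, where $s_w:=\varsigma\log\|h^w\|$.

Let $\eta>0$ be small. By Proposition \ref{dim}(ii), the words of all lengths with $|s_w-\nu|w||>\eta|w|$ have finite total mass, so they contribute $O_\eta(1)$ to both \eqref{Bn} and \eqref{cesaro}. Consider the other words. If $\eta n\le|w|\le\nu n/(\nu+2\eta)$, the inner integral in \eqref{cesaro} differs from that in \eqref{Bn} by $o(1)$, uniformly in $w$. If $|w|\ge\nu n/(\nu-2\eta)$, the former is $\ls e^{-\va_0\eta|w|}$, which is summable over the levels. The remaining $O(\eta n)$ levels contribute $O(\eta n)$. Since $\eta$ is arbitrary, \eqref{Bn} and \eqref{cesaro} differ by $o(n)$. Therefore
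\[
c\,|\gamma-\gamma_*|=\frac{cp\nu}{\log L}=\lim_{n\to\infty}\frac{B_n(h)}{n\log L}=:\Lambda,
\]
and $\Lambda$ does not depend on $\gamma$.
\end{proof}

\section{Applications}\label{s6}

In this section, we examine Definition \ref{def-NA} on concrete fractals.

\subsection{Sierpi\'nski Gaskets}

Let $d,\ell\ge2$ and let $V_0=\{z_0,\ldots,z_d\}$ be the vertex set of a regular simplex in $\rr^d$. The \emph{Sierpi\'nski gasket of dimension $d$ and level $\ell$} is generated by the maps $x\mapsto\ell^{-1}(x+\sum_ik_iz_i)$, where the $k_i$ are nonnegative integers with sum $\ell-1$. Here $\GG$ is the full permutation group of $V_0$. The next result completes the proof of Theorem \ref{thmB}.

\begin{proposition}\label{gasket}
On any Sierpi\'nski gasket and for any $p\in(1,\infty)$, the set $\JJ$ has a positive accumulation point. Consequently, every $\gamma$ is non-arithmetic.
\end{proposition}

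\begin{proof}
Write $F:=F_{z_0}$. We first claim that, for harmonic $h$,
\begin{equation}\label{order}
h(z_1)<h(z_2)\quad\text{implies}\quad h(F(z_1))<h(F(z_2)).
\end{equation}
Let $g$ be the reflection exchanging $z_1$ and $z_2$, let $\tilde h:=h\circ g$, and let $W$ be the set of points of $V_1$ strictly closer to $z_1$ than to $z_2$. A $1$-cell with $k_1=k_2$ is $g$-invariant. It has one vertex in $W$, one in $g(W)$, and the others on the mirror. A $1$-cell with $k_1>k_2$ has all its vertices in $W$ or on the mirror. The remaining cells are the reflections of the latter.

Define $h^*$ on $V_1$ to be $h\wedge\tilde h$ on $W$, $h\vee\tilde h$ on $g(W)$, and $h$ on the mirror. Then $h^*=h$ on $V_0$. On the vertices of an invariant cell, $h^*$ coincides with $h$ or with $\tilde h$, so the energy of that cell is unchanged. By (E2), the energy of a pair of mutually reflected cells does not increase. Since the minimizer in (E3) is unique, $h^*=h$ on $V_1$. That is, $h\le\tilde h$ on $W$.

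Suppose that $h(x)=\tilde h(x)$ at some $x\in W\setminus V_0$. Then $h\le\tilde h$ at all vertices of every $1$-cell containing $x$. By \eqref{kirch} and Lemma \ref{comp}(ii), $h=\tilde h$ on all these cells. The points $x_i:=z_0+\frac i\ell(z_1-z_0)$, $1\le i\le\ell$, lie in $W$, and consecutive ones share a $1$-cell. Equality at $x_1=F(z_1)$ would therefore propagate to $x_\ell=z_1$, where it fails. This proves \eqref{order}.

Now take $h:=\varphi_{z_1}$. By symmetry, $j_{z_i}(h)=-1/d$ for $i\ne1$. Also $h(z_1)<h(z_2)$. Put $h_n:=h\circ F^n$ and $J_n^i:=\rho^nj_{z_i}(h_n)$. By \eqref{kirch}, $J_n^0=-1/d$, and by symmetry $J_n^2=\cdots=J_n^d$. Thus
\[
J_n^1+(d-1)J_n^2=\frac1d.
\]
By \eqref{order}, $h_n(z_1)<h_n(z_2)$ for all $n$. The strict monotonicity of $\nabla E_0$, applied to $h_n$ and $h_n\circ g$, gives $J_n^1>J_n^2$. Hence $J_n^1>d^{-2}$. On the other hand, \eqref{PFeq} gives
\[
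J_n^1=j_{z_1}(\theta^{-n}h_n)\to j_{z_0}(h)\,j_{z_1}(\varphi_{z_0})=d^{-2}.
\]
By symmetry, $\JJ$ does not depend on which $\varphi_z$ is called $\varphi$. Therefore $d^{-2/(p-1)}$ is an accumulation point of $\JJ$.
\end{proof}

Since $-\beta<-\alpha\le D-\alpha<0$, we may take $q=p$ and $\gamma\in\{\alpha,0,-\beta\}$ in Theorem \ref{thmB}. This gives, respectively, the Brezis--Van Schaftingen--Yung formula, a formula with no Euclidean counterpart, and the Bourgain--Nguyen formula.

\begin{corollary}
Let $K$ be a Sierpi\'nski gasket and $p\in(1,\infty)$. Then, for any $f\in\F$,
\begin{align*}
\lim_{\ld\to\infty}\ld^p\,(\mu\times\mu)\left(\left\{|f(x)-f(y)|>\ld|x-y|^{\frac{\alpha+\beta}p}\right\}\right)&=\frac{\Lambda\,\E(f)}{2\alpha-D},\\
\lim_{\ld\to\infty}\ld^p\iint_{\{|f(x)-f(y)|>\ld|x-y|^{\beta/p}\}}\frac{d\mu(x)\,d\mu(y)}{|x-y|^\alpha}&=\frac{\Lambda\,\E(f)}{\alpha-D},\\
\lim_{\ld\to0}\ld^p\iint_{\{|f(x)-f(y)|>\ld\}}\frac{d\mu(x)\,d\mu(y)}{|x-y|^{\alpha+\beta}}&=\frac{\Lambda\,\E(f)}{\beta-\alpha+D}.
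\end{align*}
\end{corollary}

\subsection{Fractals on Which the Current Splits}

\begin{corollary}
Let $K$ be an admissible nested fractal with $\JJ\ne\{1\}$. Then, for fixed $p$ and $q$, \eqref{limit} holds for all $\gamma$ outside a countable set.
\end{corollary}

\begin{proof}
Let $r\in\JJ\setminus\{1\}$. If $\gamma$ is not non-arithmetic, then $\log T/\log r$ is rational. Since $\log T$ is a non-constant affine function of $\gamma$, this happens for at most countably many $\gamma$.
\end{proof}

The hypothesis holds for every $p$ if $K_z$ meets the other $1$-cells in exactly two points and these are exchanged by an element of $\GG$ fixing $z$, as on the pentagasket. Indeed, by \eqref{kirch} and symmetry, the unit current of $\varphi_z$ divides equally between the two points, so $2^{-1/(p-1)}\in\JJ$.

\subsection{The Vicsek Set}\label{vicsek}

We finally show that Theorem \ref{thmB} fails without the non-arithmeticity condition. Let $K$ be generated by the four corner squares and the central square of the $3\times3$ subdivision of a square. Here $E_0(u)=\min_{t\in\rr}\sum_z|u(z)-t|^p$ and $\rho=3^{p-1}$. Let $h$ increase linearly from $0$ to $1$ along one diagonal and be constant on each branch attached to that diagonal. Then $h$ is harmonic. On each of the $3^n$ cells of level $n$ along the diagonal, $h\circ F_w=3^{-n}h$ modulo constants.

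Take $q=p$ and $\gamma=-\beta$, and put $d\omega:=|x-y|^{-\alpha-\beta}\,d\mu(x)\,d\mu(y)$. There are cells $X$ and $Y$ on which $h=1/2$ and $h=1/6$, respectively. For each diagonal word $w$ of length $n$, we have $|h(x)-h(y)|=3^{-n-1}$ on $F_w(X)\times F_w(Y)$, and this set has $\omega$-measure $\rho^n\omega(X\times Y)$. Hence the bounded function
\[
\ld\mapsto\|\Phi_\ld h\|_{L^p(\mu)}^p=\ld^p\,\omega(\{|h(x)-h(y)|>\ld\})
\]
has, at each point $\ld=3^{-n-1}$, a jump of size at least
\[
3^{-(n+1)p}\,3^n\rho^n\,\omega(X\times Y)=3^{-p}\omega(X\times Y)>0.
\]
It therefore has no limit as $\ld\to0$.

\end{document}
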